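\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks=true, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Imitating Plurality Winners:\\ A Short Proof of the Four-Candidate Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When candidates in plurality elections copy the positions of past winners, their long-run behavior depends on the number $k$ of candidates in each race. Tomlinson, Namjoshi, Ugander, and Kleinberg proved that positions converge to the median voter for $k \le 4$ and fail to do so for $k \ge 5$. Their convergence proof treats $k = 2$, $3$, and $4$ separately and sums the probabilities of ten types of candidate configuration. We replace it with one short argument. After we condition on each candidate's distance from the center, the candidates' sides are fair coin flips, and comparing just two vote shares shows that the $j$ outermost candidates win with probability at most $j/4$, provided the remaining candidates are moderate. This yields a single recurrence for all $k \le 4$, which also improves the known rate for $k = 4$ and gives approximate convergence under noise. For $k \ge 5$, we shorten the original argument to a union bound.
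\end{abstract}

\section{Introduction}

Whether elections pull candidates toward the center is one of the oldest questions in the spatial theory of voting. For two strategic candidates on a line, \citet{hotelling1929} and \citet{downs1957} answered that they do. With more candidates, a moderate can lose votes on both sides, and the central equilibrium breaks down~\cite{eaton1975,cox1987}. \citet{tomlinson2025} asked the same question about candidates who imitate rather than optimize, and found a sharp threshold: imitation leads to the center with up to four candidates per election, but not with five or more. In this paper, we give a simpler proof of their theorem.

\paragraph{The model.}
Voters are spread uniformly over $[0,1]$ and support the nearest candidate. Each generation holds plurality elections among $k$ candidates, whose positions are independent draws from the previous generation's distribution of winners. The initial distribution is symmetric about $1/2$ and has no atoms.

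\paragraph{Our results.}
We prove the main theorem of \cite{tomlinson2025} (Theorem~\ref{thm:main} below) under its original hypotheses, using no outside results. Most of the work in the original proof goes into convergence. It consists of a calculation for $k=2$, a four-case analysis for $k=3$, and a five-case analysis for $k=4$ whose polynomial terms cancel to show that no mass moves outward. A sixth case then shows that some mass moves inward.

Our proof needs no list of configurations and no polynomial identities. Call a candidate \emph{outer} if they are farther than a small distance $r$ from the center, and suppose that $j$ of the candidates, but not all, are outer. One geometric lemma shows that if $j \ge 2$, an outer candidate can win only when there are outer candidates on both sides. It also shows that a lone outer candidate can win only when the next two farthest candidates are both on the other side. Sides are fair coin flips, so for $j = 1, 2, 3$ these events have probabilities
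\[
  1/4, \qquad 2/4, \qquad 3/4 .
\]
With at most four candidates, the outer candidates therefore never win more than their proportional share $j/k$ of elections. The same lemma shows that they sometimes win less, and convergence follows.

\subsection{Related work}

\paragraph{The original proof.}
The model and the theorem are due to \citet{tomlinson2025}, and we know of no other proof. We keep several of their ideas. Like them, we track the mass outside a central interval. Our Lemma~\ref{lem:flank} extends their Lemma~2, which concerns candidates in $(1/4,3/4)$. The cutoff $r \le 1/6$ and the comparison of radius $r$ with radius $r/3$ appear, in other notation, in their analysis of $k=4$. Our argument for $k \ge 5$ is theirs, with a union bound in place of inclusion--exclusion. What we add is Lemma~\ref{lem:sides} and the bound $j/4$ that it gives after conditioning on distances. Such conditioning is the standard symmetrization device from probability.

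\paragraph{Candidate positioning and imitation.}
The contrast between the two end candidates and the flanked ones is central to classical equilibrium analyses~\cite{eaton1975,cox1987}; see \citet{osborne1995} for a survey. The winner of a single election among random candidates is studied in~\cite{tomlinson2024}. Iterating the winner distribution gives a version of the replicator dynamics of \citet{taylor1978}.

\section{Replicator dynamics for candidate positioning}\label{sec:main}

We begin by stating the model of \cite{tomlinson2025} precisely. Suppose $k \ge 2$ candidates stand at $x_1 < \dots < x_k$ in $[0,1]$. With uniform voters, their vote shares are
\[
  v_1 = \frac{x_1+x_2}{2}, \qquad
  v_i = \frac{x_{i+1}-x_{i-1}}{2} \quad (1<i<k), \qquad
  v_k = 1-\frac{x_{k-1}+x_k}{2}.
\]
A candidate with the largest share wins, with ties broken uniformly at random. We identify distributions with their CDFs.

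\begin{definition}
The \emph{replicator dynamics} started from $F_0$ are given by $F_{k,0} = F_0$ and the following rule: $F_{k,t+1}$ is the distribution of the winner's position among $k$ candidates drawn independently from $F_{k,t}$.
\end{definition}

Write $\mathcal F$ for the atomless distributions on $[0,1]$ that are symmetric about $1/2$, and $\mathcal F^+$ for those $F \in \mathcal F$ with $F(x) < 1/2$ for all $x<1/2$. The dynamics preserve $\mathcal F$, since the voting rule commutes with reflection and the winner is always one of the $k$ draws. In particular, positions are almost surely distinct.

\begin{theorem}[\citet{tomlinson2025}, Theorem 1]\label{thm:main}
Let $F_0 \in \mathcal F^+$. As $t \to \infty$, the distributions $F_{k,t}$ converge to a point mass at $1/2$ if $k \in \{2,3,4\}$, and they do not if $k \ge 5$.
\end{theorem}

The two halves are Corollary~\ref{cor:small} and Theorem~\ref{thm:large} below. Given a radius $r > 0$, a candidate at $x$ is \emph{outer} if $|x-1/2| > r$ and \emph{inner} otherwise. Let
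\[
  q_t(r) = \Pr_{X \sim F_{k,t}}\big(|X-1/2| > r\big)
\]
be the outer mass in generation $t$. Convergence to the center means that $q_t(r) \to 0$ for every $r>0$, and $F_0 \in \mathcal F^+$ means that $q_0(r) < 1$ for every $r > 0$. Both halves of the proof use the following observation.

\begin{lemma}\label{lem:flank}
If $x_k \le 3x_1$, then the winner is the leftmost or the rightmost candidate.
\end{lemma}
\begin{proof}
For $1<i<k$, we have $v_i \le (x_k - x_1)/2 \le x_1 < v_1$.
\end{proof}

\subsection{$k \le 4$}

We first show that outer candidates can rarely win when they are all on one side of the center.

\begin{lemma}\label{lem:sides}
Let $0 < r \le 1/6$. Suppose that some candidate is inner, all outer candidates are on the same side of $1/2$, and an outer candidate wins. Then:
\begin{enumerate}
  \item[(a)] the winner is the only outer candidate;
  \item[(b)] $k \ge 3$, and the two inner candidates farthest from $1/2$ are both on the side opposite the winner;
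  \item[(c)] some inner candidate is farther than $r/3$ from $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By reflection, assume the outer candidates are on the right. Then candidate $1$ is inner, so $x_1 \ge 1/3$, and by Lemma~\ref{lem:flank} the winner is candidate $k$. With $y_i = x_i - 1/2$, the inequality $v_k \ge v_1$ reads
\begin{equation}\label{eq:ends}
  (y_1 + y_k) + (y_2 + y_{k-1}) \le 0 .
\end{equation}
The first bracket is positive because $y_1 \ge -r$ and $y_k > r$, so the second is negative. The brackets coincide when $k=2$, so $k \ge 3$ and
\[
  -r \le y_1 < y_2 \le y_{k-1} < -y_2 < r .
\]
Thus candidates $1, \dots, k-1$ are all inner. Among them, candidates $1$ and $2$ are the farthest from the center, and both are on the left. This proves (a) and (b). For (c), inequality~\eqref{eq:ends} gives $3y_1 \le y_1 + y_2 + y_{k-1} \le -y_k < -r$.
\end{proof}

We now turn this lemma into a recurrence by treating the candidates' sides as coin flips.

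\begin{theorem}\label{thm:small}
Let $F_0 \in \mathcal F$ and $k \in \{2,3,4\}$. For all $0 < r \le 1/6$ and $t \ge 0$,
\begin{equation}\label{eq:step}
  q_{t+1}(r) \le q_t(r) \cdot \left[1 - \big(1 - q_t(r/3)\big)^{k-1}\right].
\end{equation}
\end{theorem}
\begin{proof}
Draw $k$ candidates from $F_{k,t}$ and condition on their distances from $1/2$. By symmetry, their sides are then independent fair coin flips. Let $J$ be the number of outer candidates, and let $P$ be the conditional probability that an outer candidate wins.

We claim that $P \le J/k$. This is trivial if $J = 0$ or $J = k$, so suppose $0<J<k$. If $J = 1$, then Lemma~\ref{lem:sides}(b) requires two specified candidates to land opposite the outer one, so $P \le 1/4$. If $J \in \{2,3\}$, then Lemma~\ref{lem:sides}(a) requires outer candidates on both sides, so $P \le 1 - 2^{1-J} = J/4$. Either way, $P \le J/4 \le J/k$.

Now let $A$ be the event that one candidate is outer and the other $k-1$ are within $r/3$ of the center. On $A$, we have $J = 1$, and $P = 0$ by Lemma~\ref{lem:sides}(c). Hence $P \le (J - \mathbf 1_A)/k$ always, and taking expectations gives
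\[
  q_{t+1}(r) \le \frac{\mathrm E[J] - \Pr(A)}{k} = q_t(r) - q_t(r)\big(1-q_t(r/3)\big)^{k-1}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:small}
Let $F_0 \in \mathcal F^+$ and $k \in \{2,3,4\}$. Then $q_t(r) \to 0$ for every $r > 0$.
\end{corollary}
\begin{proof}
Since $q_t(r)$ is non-increasing in $r$, we may assume $r \le 1/6$. Applying \eqref{eq:step} at radius $r/3$ shows that $q_t(r/3) \le q_0(r/3) < 1$ for all $t$. Applying it at radius $r$ then gives
\begin{equation}\label{eq:rate}
  q_t(r) \le q_0(r) \cdot \left[1 - \big(1 - q_0(r/3)\big)^{k-1}\right]^t \longrightarrow 0. \qedhere
\end{equation}
\end{proof}

For $k=4$ and $x = 1/2 - r$, the bound~\eqref{eq:rate} becomes $F_{4,t}(x) \le F_0(x)\,[1 - 8(1/2 - F_0(x/3+1/3))^3]^t$. This is Theorem~4 of \cite{tomlinson2025} with the constant $4$ improved to $8$. Moreover, the bracket in \eqref{eq:step} tends to $0$, so the mass outside any fixed central interval decays faster than every exponential.

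\subsection{$k \ge 5$}

Once nearly all candidates are in $[1/4,3/4]$, having an outer candidate on each side is enough to make the winner outer. Following \cite{tomlinson2025}, we use this to show that the median distance from the center cannot keep shrinking.

\begin{theorem}\label{thm:large}
Let $F_0 \in \mathcal F$ and $k \ge 5$. Then there is some $r>0$ for which $q_t(r) \not\to 0$.
\end{theorem}
\begin{proof}
If $q_t(1/4) \not\to 0$, we are done. Otherwise, fix $T$ such that $q_t(1/4) \le 1/(40k)$ for all $t \ge T$. Since $F_{k,T}$ is atomless, there is an $r > 0$ with $q_T(r) = 1/2$. We show by induction that $q_t(r) \ge 1/2$ for all $t \ge T$.

Suppose this holds at $t$, and draw $k$ candidates from $F_{k,t}$. Each is outer on the left with probability at least $1/4$, and likewise on the right. By Lemma~\ref{lem:flank}, the winner is outer unless the left has no outer candidate, the right has no outer candidate, or some candidate lies outside $[1/4,3/4]$. A union bound gives
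\[
  1 - q_{t+1}(r) \le 2\left(\frac34\right)^k + k\,q_t(1/4) \le \frac{243}{512} + \frac{1}{40} < \frac12. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Replicator dynamics with noise}

Although it is not needed for Theorem~\ref{thm:main}, we show that the same recurrence handles imperfect imitation. Under the \emph{$\epsilon$-uniform noise} of \cite{tomlinson2025}, each candidate independently takes a uniformly random position with probability $\epsilon$ and copies a previous winner otherwise. Write $q_t^\epsilon(r)$ for the outer mass of the resulting winner distribution. \citet{tomlinson2025} bound its long-run value through a separate fixed-point analysis for each $k \le 4$. One bound, independent of $F_0$, covers all three.

\begin{theorem}\label{thm:noise}
Let $F_0 \in \mathcal F$ and $k \in \{2,3,4\}$. For all $\epsilon \in (0,1]$ and $0<r\le 1/6$,
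\[
  \limsup_{t\to\infty} q_t^\epsilon(r) \le \left(\frac{3}{2r}\right)^{k-1}\epsilon .
\]
\end{theorem}
\begin{proof}
The candidates in generation $t+1$ are drawn from a distribution in $\mathcal F$ whose outer mass at radius $s \le 1/6$ is $c_t(s) = (1-\epsilon)q_t^\epsilon(s) + \epsilon(1-2s)$. Theorem~\ref{thm:small}, applied for one step from this distribution, gives
\begin{equation}\label{eq:noise}
  q^\epsilon_{t+1}(s) \le c_t(s) \cdot \left[1 - \big(1-c_t(s/3)\big)^{k-1}\right].
\end{equation}
In particular, $q^\epsilon_{t+1}(s) \le (1-\epsilon)q_t^\epsilon(s) + \epsilon(1-2s)$. So $\limsup_t q^\epsilon_t(s) \le 1-2s$, and the same bound holds for $c_t(s)$. Now let $L = \limsup_t q_t^\epsilon(r)$ and $\delta = (2r/3)^{k-1}$. Taking upper limits in \eqref{eq:noise} with $s = r$ gives $L \le (L+\epsilon)(1-\delta)$, and hence $L \le \epsilon/\delta$.
\end{proof}

As $\epsilon \to 0$, the long-run mass outside any central interval therefore vanishes, which is approximate convergence in the sense of \cite{tomlinson2025}. We do not revisit the noisy model for $k \ge 5$.

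\section{Discussion}

We have proved the four-candidate threshold from one comparison between the two end candidates and a count of coin flips. The count also explains the exact cancellation in the original $k=4$ calculation: our bound $j/4$ equals the proportional share $j/k$ precisely when $k=4$. Treating all small $k$ together does give up some detail, such as the exact formula for $k=2$ in \cite{tomlinson2025}, which Theorem~\ref{thm:main} does not require.

The coin-flip step uses only the symmetry of the candidate distribution, while uniformity of the voters enters only through Lemmas~\ref{lem:flank} and~\ref{lem:sides}. These lemmas are thus a natural starting point for the non-uniform electorates simulated in \cite{tomlinson2025}. Our argument does not identify the limiting behavior for $k \ge 5$, which that paper leaves open.

\end{document}
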